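\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gs}{\Gamma^{\sharp}}
\newcommand{\Gl}{\Gamma^{\flat}}
\newcommand{\Lp}[1]{\bigl\|#1\bigr\|_{L^p(\mathbb{P})}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Signal-to-Noise Ratios for Second-Harmonic Backpropagation
Imaging in the Presence of Multiple Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the signal-to-noise ratio of the
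second-harmonic backpropagation image of a small reflector in a
two-dimensional random medium. The result concerns the exact solutions of
the wave equations, requires no H\"older regularity of the medium, and is
uniform as the reflector shrinks. The relative variance of the image is
shown to be asymptotically the sum of two explicit terms: a local term, and a
propagation term that grows only logarithmically with the size $L$ of the
medium. This holds at frequency $\omega$ and noise level $\sigma_\mu$ as long
as $\sigma_\mu^2\omega L$ is small up to logarithmic factors, and the formula
for the mean image is proved to fail when $\sigma_\mu^2\omega L$ is a small
constant. The signal-to-noise ratio at the fundamental frequency is also found.
The main tool is a moment bound for the outgoing resolvent of a rough
random medium.
\end{abstract}

\bigskip
\noindent{\footnotesize Mathematics Subject Classification (MSC2020):
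35R30, 35R60, 35J05, 78A46}

\section{Introduction}

A nanoparticle with a quadratic susceptibility, illuminated at frequency
$\omega$, radiates at frequency $2\omega$. The surrounding tissue usually does
not, so the particle is the only source at the doubled frequency. Harmonic
holography records the amplitude and the phase of this signal, and an image is
formed by propagating it back through a homogeneous model of the medium. The
unknown inhomogeneities distort both the illumination and the emitted wave,
and one would like to know by how much the image fluctuates.

This question was studied by Ammari, Garnier and Millien \cite{AGM}. Let
$\sigma_\mu$, $l_\mu$ and $L$ be the standard deviation, the correlation length
and the size of the random medium. Working to first order in the medium noise,
which is assumed to have H\"older regularity up to an exponent $\alpha$, they bound the signal-to-noise
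ratio of the second-harmonic image $J$ from below, independently of the radius
$\delta$ of the particle. For $\omega\ge1$ and $\omega L\ge 1$ their bound
\cite[Proposition 5.1]{AGM} is of order
$\sigma_\mu^{-1}(\omega l_\mu)^{\alpha}(\omega L)^{-3/2-\alpha}$.

Here we replace this bound by an asymptotic equivalent, and we prove it for
the exact fields. More precisely, Theorem \ref{main} states that
\begin{equation}\label{intro}
(SNR)_J^{-2}\sim\sigma_\mu^2\Big[\mathcal V(\delta/l_\mu)
+\mathcal D(\omega l_\mu)\,(\omega l_\mu)^2\log(\omega L)\Big],
\end{equation}
with explicit functions $\mathcal V(t)\asymp\min(1,t^{-2})$ and
$\mathcal D\asymp1$, apart from one exceptional type of particle for which the
local term degenerates. In all cases
$(SNR)_J\ge C^{-1}\sigma_\mu^{-1}(\log\omega L)^{-1/2}$. Thus the power of
$\omega L$ becomes a logarithm, and both the H\"older hypothesis and the loss
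as $l_\mu\to0$ disappear. The result holds when $\sigma_\mu^2\omega L$ and
$\omega\delta$ are small compared with $(\log\omega L)^{-6}$. For
$\omega l_\mu\asymp1$ the medium may therefore be as large as the scattering
mean free path, up to logarithms. By contrast, the pathwise bound on the Born
series requires $\sigma_\mu\omega L\ll1$.

Borcea, Li, Mamonov and Schotland \cite{BLMS} analyzed second-harmonic
migration and coherent interferometry in a geometrical optics model, for media
larger than the mean free path. Scattering and imaging in the homogenization
limit are treated in \cite{GGGM1,GGGM2}. These works do not cover the regime
above. The difficulty is that rare realizations may trap waves, while the
variance of $J$ involves the sixth power of the resolvent. The bounds of
Pembery and Spence \cite{PS} concern media that are almost surely nontrapping.
High-probability bounds up to the mean free path are known for random
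Schr\"odinger operators \cite{SSW,Bo,CM,BDH1}, but they give no information on the
exceptional event at a real frequency. Theorem \ref{resolvent} controls this
event, by combining Gaussian isoperimetry with a Carleman estimate.

Several ideas are borrowed. We choose the Carleman weight by a simple variant
of Wolff's argument \cite{Wo}, in spaces modeled on those of \cite{HT}. The use
of the noncommutative Khintchine inequality, and of $L^4$ norms in the Gaussian
Poincar\'e inequality, follows Black, Drogin and Hern\'andez \cite{BDH1,BDH2}.
Combining the former with Pisier's inequality is a remark of van Handel
reported in \cite{HuT}. Controlling self-energy terms by the
Carleson--Sj\"olin theorem was suggested by Bourgain; see \cite{CM}.
Stationarity replaces regularity in the manner of Delmotte and Deuschel
\cite{DD}.

Section \ref{sec2} describes the model. Section \ref{sec3} contains the
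resolvent bound and the expansions of the fields, whose proofs are given in
the appendices. The two imaging functionals are recalled in section
\ref{sec4}, and the main theorem is stated and proved in section \ref{sec5}.

\section{Problem formulation}\label{sec2}

We use the model of \cite{AGM}. The reflector is the disk
$\Omega_r=B(z_r,\delta)\subset\R^2$, with contrast $\sigma_r>0$, and
$a_r=1+(\sigma_r-1)\one_{\Omega_r}$. For $\theta\in\mathbb S^1$, the fundamental
field $U_\theta$ and the second-harmonic field $v_\theta$ solve
\begin{gather}
\nabla\cdot(a_r+\mu)\nabla U_\theta+\omega^2U_\theta=0,\label{eqU}\\
\Delta v_\theta+\frac{4\omega^2}{a_r}\Big(1-\frac{\mu}{a_r}\Big)v_\theta
=\chi(\nabla U_\theta,\nabla U_\theta)\one_{\Omega_r},\label{eqv}
\end{gather}
where $u_{s,\theta}=U_\theta-U_Ie^{i\omega\theta\cdot x}$ and $v_\theta$ are
outgoing. Here $\chi$ is a real symmetric bilinear form with
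$\tr\chi\neq0$. We choose axes in which $\chi=\mathrm{diag}(\chi_1,\chi_2)$, and set
\[
\lambda=\frac{\sigma_r-1}{\sigma_r+1},\qquad
\gamma=1-\lambda=\frac2{\sigma_r+1},\qquad
\beta=\frac{\chi_1-\chi_2}{\chi_1+\chi_2}.
\]

The medium noise is
\[
\mu(x)=\sigma_\mu\one_{\Omega_\mu}(x)F\big(Z(x/l_\mu)\big),\qquad
0<\omega l_\mu\le2\pi,\qquad
B(z_r,2/\omega)\subset\Omega_\mu\subset B(z_r,L).
\]
The set $\Omega_\mu$ is only assumed measurable. The field $Z$ is a centered
stationary Gaussian field whose covariance $C_Z$ is radial, continuous and
integrable. Its paths need not be continuous. The function $F$ is bounded and
$C^1$, with bounded derivative, and $F(Z(0))$ has mean $0$ and variance $1$.
The covariance $R$ of $F(Z)$ is then radial and integrable. We write
$\hat R(|\xi|)=\int R(x)e^{-i\xi\cdot x}dx\ge0$ and assume $\hat R(0)>0$.
Our small parameter is
\begin{equation}\label{eps}
\varepsilon=\big(\sigma_\mu\sqrt{\omega L}+\sqrt{\omega\delta}\big)\log^3(\omega L).
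\end{equation}
Constants may depend on $\sigma_r,\beta,F,C_Z$ and on Lebesgue exponents, but
not on $\omega,\sigma_\mu,l_\mu,\delta,L$ or $\Omega_\mu$. Since $L$ is only an
upper bound, we assume throughout that $\omega L$ exceeds a large constant.
The results of section \ref{sec3} hold for each fixed $p<\infty$, with a
smallness threshold depending on $p$.

In all proofs we scale to $\omega=U_I=1$ and $z_r=0$, and we write
\[
\sigma=\sigma_\mu,\quad l=l_\mu,\quad\Lambda=\log L,\quad
\kappa=\sigma\sqrt L+\sqrt\delta,\quad B_r=B(0,r),\quad\jb x=1+|x|.
\]
Thus $\varepsilon=\kappa\Lambda^3$. The pairing $\jb{f,g}=\int f\cdot g$ is
bilinear, and $\top$ denotes the transpose with respect to it.

We shall use the Maurey--Pisier inequality \cite{Pi1}: if $X=X(\mu)$ takes values in a
Banach space and $Z'$ is an independent copy of $Z$, then
\begin{equation}\label{pisier}
\Lp{X-\E X}\le\tfrac\pi2\Lp{X'(\mu)\dot\mu},\qquad
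\dot\mu=\sigma\one_{\Omega_\mu}F'(Z(\cdot/l))\,Z'(\cdot/l).
\end{equation}
Given $Z$, the field $\dot\mu$ is Gaussian, with covariance operator at most
$C\sigma^2l^2$. Let $\partial_yX$ be the kernel of $X'(\mu)$. For a scalar $X$,
and for a function $X=X(x)$, we obtain respectively
\begin{equation}\label{poinc}
\begin{aligned}
\Lp{X-\E X}&\le C\sigma l\Lp{\|\partial X\|_2},\\
\Lp{\|X-\E X\|_4}&\le C\sigma l\Lp{\|\partial_yX(x)\|_{L^4_xL^2_y}}.
\end{aligned}
\end{equation}
The Gaussian interpolation formula for covariances gives
\begin{equation}\label{cov}
|\E[\mu(x)X]|\le C\sigma^2\int|C_Z((x-y)/l)|\;\E|\partial_yX|\,dy.
\end{equation}
These inequalities need differentiability only along the curves
$Z\cos\alpha+Z'\sin\alpha$. For our functionals this follows from the resolvent
identity and Lemma \ref{local}.

\section{Small-volume expansions}\label{sec3}

\subsection{Integral formulation}

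Both equations are governed by an operator
$\mathcal L=-\Delta-k^2+D^\top cD$, with $c=b+\nu$ and $\nu=m\mu$.
For (\ref{eqU}) we take $k=1$, $D=\nabla$, $b=(\sigma_r-1)\one_{B_\delta}$ and $m=1$.
For (\ref{eqv}) we take $k=2$, $D=2$, $b=(1-\sigma_r^{-1})\one_{B_\delta}$ and
$m=a_r^{-2}$. An index $k$ is added when needed. Let
$G_k=\frac i4H_0^{(1)}(k|\cdot|)$, $\Gamma=DG_kD^\top$ and
$\cR=(1+\Gamma c)^{-1}$ on $L^2(B_L)$. Then
\[
e_\theta:=\nabla U_\theta=\cR_1e^0_\theta,\qquad
e_\theta^0(x)=i\theta e^{i\theta\cdot x}.
\]
Let $\Pi$ be a smooth radial Fourier cutoff, equal to $1$ for $|\xi|\le4$ and
to $0$ for $|\xi|\ge5$. We split $\Gamma$ into a short-range part
$\Gs=(1-\Pi)\Gamma$ and a long-range part $\Gl=\Pi\Gamma$. For complex $t$ put
\[
T_t=\big(1+\Gs(b+t\nu)\big)^{-1},\qquad T=T_1,\qquad
w(y)=(\delta+|y|)\jb y^4.
\]
We write $O_\delta(\epsilon)$ for a function on $B_\delta$ whose $L^p$ norm for the
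normalized measure on $B_\delta$ is $O(\epsilon)$.

\begin{lemma}\label{local}
Let $1<p<\infty$ and $N\in\R$. If $\delta$ and $|t|\sigma$ are small, then
$\Gs$, $T_t$ and $T_t^\top$ are uniformly bounded on $L^p(\jb y^Ndy)$ and on
$L^3(w^3dy)$. On $B_\delta$ we have
$T_0g=\gamma_kg(0)+O_\delta(\delta\|g\|_{C^1(B_\delta)})$, with $\gamma_1=\gamma$ and
$\gamma_2=1$. On functions supported in $B_\delta$, $T_0^\top$ acts as the
restriction of $T_0$ to $B_\delta$.
\end{lemma}

\begin{proof}
The kernel of $\Gs$ is the sum of a compactly supported Calder\'on--Zygmund
kernel and a Schwartz function. The weight $(\delta+|y|)^3$ belongs to $A_3$,
and $w^{-1}$ to $L^{3/2}(B_1)$, uniformly in $\delta$. This gives the bounds on
$\Gs$; see \cite[Chapter V]{St}.

Let $\mathcal P=\nabla\Delta^{-1}\nabla\cdot$. The operators $\Gs_1-\mathcal P$
and $\Gs_2$ have symbols $O(\jb\xi^{-2})$. Their kernels are therefore in
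$L^2\cap L^4$, and their norms on $L^p(B_\delta)$ are $O(\delta)$. The operator
$\one_{B_\delta}\mathcal P\one_{B_\delta}$ equals $1$ on $\nabla H^1_0(B_\delta)$,
$0$ on $\nabla^\perp H^1_0(B_\delta)$, and $1/2$ on gradients of harmonic
functions, by separation of variables. Hence
$(1+\one_{B_\delta}\mathcal Pb)^{-1}$ is a fixed quadratic polynomial in it. This
inverse is bounded on $L^p(B_\delta)$ and multiplies constants by $\gamma$.
The claims on $T_0$ now follow from
$T_0=1-\Gs b(1+\one_{B_\delta}\Gs b)^{-1}\one_{B_\delta}$, since the weights are
comparable to constants on $B_\delta$. A Neumann series gives those on $T_t$.
\end{proof}

\subsection{Moments of the resolvent}

Let $\mathcal N$ be the best constant in $\|u\|_{H^1(B_L)}\le\mathcal N\|f\|_2$
for outgoing solutions of $\mathcal Lu=D^\top f$ with $f\in L^2(B_L)$. Then
$\|\cR\|\le C(1+\mathcal N)$. Appendix \ref{appA} is devoted to the next result.

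\begin{thm}\label{resolvent}
\textup{(a)} If $\sigma\sqrt L+\delta\sqrt\Lambda$ is small, then for every
realization the scattering problem is uniquely solvable and
$\mathcal N\le CL^4e^{L}$.

\noindent\textup{(b)} If $\varepsilon$ is small, then for all $s>0$
\[
\mathbb P(\mathcal N>CL^4e^s)\le\exp\Big(-\frac{s}{C\sigma^2L\Lambda^3}\Big).
\]
In particular $\Lp{\mathcal N}\le CL^4$.
\end{thm}

\subsection{The long-range part}

Set $\rho_k(\xi)=\min(1,||\xi|-k|+1/L)$ and
\[
\|g\|_{Y}^2=\int\rho_k|\hat g|^2,\qquad
\|\varrho\|_{Y^*}^2=\int\rho_k^{-1}|\hat\varrho|^2 .
\]
For a function on $B_L$, the $Y$ norm is the infimum over extensions and the
$Y^*$ norm is that of the extension by zero. Clearly
$\|g\|_2\le\sqrt L\|g\|_Y$ and $\|\varrho\|_{Y^*}\le\sqrt L\|\varrho\|_2$. If
$\varrho$ is supported in a disk of radius $d\ge1$, the trace inequality on
circles gives
\begin{equation}\label{trace}
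\int_{|\xi|=r}|\hat\varrho|^2\le Cd\|\varrho\|_2^2\quad(r>0),\qquad
\|\varrho\|_{Y^*}^2\le Cd\Lambda\|\varrho\|_2^2.
\end{equation}
On $B_L$ we put $\|g\|_*=\|g\|_Y+\|g\|_4+\|g\|_\infty$.

The average over illuminations brings in the kernel
\[
W^0(x,y)=\int_{\mathbb S^1}e^0_\theta(x)e_\theta^0(y)^\top d\theta
=2\pi\big(\nabla\nabla J_0(|\cdot|)\big)(x+y)=-8\pi\,\mathrm{Im}\,\Gl_1(x+y).
\]
To handle $W^0$ and $\Gl$ together, we adjoin to the scalars a formal variable
$\jmath$ with $\jmath^2=0$, and take norms componentwise. Define the symmetric
operator
\[
S=\Gl_1+\jmath W^0\quad(k=1),\qquad S=\Gl_2\quad(k=2),
\]
and let $S_x=S(\cdot,x)$. Vector indices are suppressed. On $B_L$ we have
\begin{equation}\label{Sbounds}
\|S\|_{Y^*\to Y}\le C,\quad\|S\|_{L^4\to L^4}\le CL\Lambda^{1/4},\quad
\|S_x\|_4\le C\Lambda^{1/4},\quad\|S_x\|_*\le C\sqrt\Lambda.
\end{equation}
The last bound is for $|x|\le L$; it holds for all $x$ with an extra factor
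$\jb x^{1/2}$.

To see this, note that the kernel $\Gl$ is smooth, and equals $e^{ik|x|}$ times
a symbol of order $-1/2$, up to a Schwartz function. This gives the third
bound, and also $\|S_x\|_Y\le\|S_x\|_2\le C\sqrt L$, which suffices for $|x|>L$.
Cutting the kernel off smoothly at distance $4L$ mollifies its symbol at scale
$1/L$, and the result is $O(\jb\xi^{-2}\rho_k^{-1})$; see also
\cite[Section 6]{CM}. This gives the first and last bounds. The second follows by
summing over dyadic $r\le 4L$ the endpoint Carleson--Sj\"olin estimate
\cite{CS,Ho,Co}: if $a$ ranges in a bounded subset of
$C_c^\infty(\{1/2<|x|<2\})$ and $r\ge2$, then convolution with $e^{ik|x|}a(x/r)$
has norm at most $Cr^{3/2}(\log r)^{1/4}$ on $L^4(\R^2)$.

Let $\cR_S=(1+(\Gs+S)c)^{-1}$, which equals $\cR-\jmath\cR W^0c\cR$ for $k=1$
and $\cR$ for $k=2$. The scattering amplitude $X(f,g)=\jb{f,c\cR_Sg}$ is
symmetric, and $\partial_yX=m\,\cR_Sf\cdot\cR_Sg$. The following expansion is
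proved in Appendix \ref{appB}.

\begin{proposition}\label{far}
If $\varepsilon$ is small and $f,g$ are deterministic with
$\|f\|_*,\|g\|_*\le1$, then
\[
\Lp{X(f,g)}\le C\kappa\Lambda^2,\qquad
\Lp{X(f,g)-\E X(f,g)-\textstyle\int\nu\,f\cdot g}\le C\kappa\sqrt\Lambda\,\sigma l.
\]
\end{proposition}

Note that the second error is small compared with the fluctuation $\sigma l$,
although the first need not be.

\subsection{The short-range part}

Fix an even Schwartz function $\varphi$ with $\hat\varphi=1$ on $B_5$, and let
$\varphi_x=\varphi(\cdot-x)$. Let $g$ be a bounded incident field with spectrum in
$\overline{B_5}$. The smooth part $\phi=g-\Gl c\cR g$ of the total field has
spectrum there too, so that
\begin{equation}\label{repro}
\cR g=T\phi=\int_{\R^2}T\varphi_x\,\phi(x)\,dx.
\end{equation}
Put $[g]=\delta^{2/3}\|w^{-1}g\|_6$. This controls the normalized $L^6$ norm of $g$ on
$B_\delta$. For $\mathbf x=(x_1,x_2,x_3)$ define the $2\times2$ matrix
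\[
q_t(\mathbf x)_{ij}=\frac1{|B_\delta|}\int_{B_\delta}
\chi\big(T_{1,t}(\varphi_{x_1}\mathbf e_i),T_{1,t}(\varphi_{x_2}\mathbf e_j)\big)\,
T_{2,t}\varphi_{x_3},
\]
where $T_{k,t}$ is $T_t$ at wavenumber $k$. Let
$\dot q=\partial_tq_t|_{t=0}$ and $\Xi(\mathbf x)=\prod_i\jb{x_i}^{-5}$.
The proof of the next proposition is in Appendix \ref{appC}.

\begin{proposition}\label{near}
If $\sigma$ and $\delta$ are small, then
$\Lp{[T\varphi_x-T_0\varphi_x]}\le C\sigma\jb x^{-5}$ and
\begin{gather*}
\Lp{q_1-q_0}\le C\sigma\Xi,\qquad\Lp{\dot q}\le C\sigma\min(1,l/\delta)\Xi,\\
\Lp{q_1-\E q_1-\dot q}\le C\sigma^2\min(1,l/\delta)\Xi.
\end{gather*}
\end{proposition}

\section{Imaging functionals}\label{sec4}

As in \cite{AGM}, the data are collected on a circle $\partial\Omega$ whose
radius tends to infinity. In this limit the Helmholtz--Kirchhoff identity
\begin{equation}\label{HK}
\int_{\partial\Omega}\overline{G_k(x-z)}\,G_k(x-y)\,dx=\frac1{4k}J_0(k|y-z|)
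\end{equation}
is exact, and may be differentiated in $y$ and $z$.

\subsection{The fundamental frequency case}

The first functional is
\[
I(z)=\frac1{i\omega}\int_{\mathbb S^1}\int_{\partial\Omega}
e^{-i\omega\theta\cdot z}\,\theta\cdot\overline{\nabla_zG_\omega(x-z)}\;
u_{s,\theta}(x)\,dx\,d\theta .
\]
Let $f_j=\nabla\partial_jJ_0(|\cdot|)$. We have
$u_{s,\theta}=-G_1*D^\top ce_\theta$ and
$\int\theta_je_\theta^0\,d\theta=-2\pi if_j$. Hence (\ref{HK}) gives
\begin{equation}\label{Irep}
I(0)=-\frac\pi2\sum_{j=1}^2\jb{f_j,c\cR_1f_j}.
\end{equation}
We denote by $I^\circ$ the image of the same medium without the reflector.

\subsection{Second-harmonic backpropagation}

The second functional is
\[
J(z)=\int_{\mathbb S^1}\int_{\partial\Omega}
e^{-2i\omega\theta\cdot z}\,\overline{G_{2\omega}(x-z)}\;v_\theta(x)\,dx\,d\theta .
\]
Let $H^0=J_0(2|\cdot|)=\mathrm{Im}\,\Gl_2$ and $H=\cR_2H^0$. Since
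$v_\theta=-G_2*\cR_2^\top(\chi(e_\theta,e_\theta)\one_{B_\delta})$, we get
\begin{equation}\label{Jrep}
J(0)=-\frac{\pi\delta^2}8\,\mathcal J,\qquad
\mathcal J=\int_{\mathbb S^1}\frac1{|B_\delta|}\int_{B_\delta}
\chi(e_\theta,e_\theta)H\,dx\,d\theta.
\end{equation}
By (\ref{Sbounds}), $\|f_j\|_*+\|H^0\|_*\le C\sqrt\Lambda$.

\section{Statistical analysis}\label{sec5}

We now state the main result. Define
\[
(SNR)_J=\frac{|\E J(z_r)|}{(\Var J(z_r))^{1/2}},\qquad
(SNR)_I=\frac{|\E[I(z_r)-I^\circ(z_r)]|}{(\Var I(z_r))^{1/2}}.
\]
The background $\E I^\circ$ vanishes to first order in $\mu$. In the exact
model it must be subtracted, since it carries no signal. Set
\[
J_*=\frac{\pi^2}8\gamma^2\omega\delta^2U_I^2\tr\chi,\qquad
s=\sigma_\mu\Big(\min(1,l_\mu/\delta)+\omega l_\mu\sqrt{\log\omega L}\Big).
\]
In polar coordinates $(r,\vartheta)$ let
\[
\mathsf k=-\frac{\gamma}{\pi}\quad(r<1),\qquad
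\mathsf k=\frac{\beta\cos2\vartheta}{\pi r^2}+\frac{\lambda}{\pi r^4}\quad(r>1),
\]
and define
\begin{gather*}
\mathcal V(t)=\frac1{4\pi^2}\int_{\R^2}|\hat{\mathsf k}(t\xi)|^2\hat R(|\xi|)\,d\xi,\\
\mathcal D(t)=\frac{(8+\beta^2)\hat R(0)+(2+\beta^2)\hat R(2t)+2\hat R(4t)}{4\pi}.
\end{gather*}

\begin{thm}\label{main}
\textup{(i)} There are $\varepsilon_0,C>0$ such that, if
$\varepsilon\le\varepsilon_0$, the exact solutions of
\textup{(\ref{eqU})--(\ref{eqv})} satisfy
\[
|\E J(z_r)-J_*|\le C\varepsilon|J_*|,\qquad(SNR)_J\ge\frac1{Cs}.
\]
\textup{(ii)} Assume also that $B(z_r,L/A)\subset\Omega_\mu$ for a fixed $A\ge1$.
As $\varepsilon\to0$ and $\omega L\to\infty$, uniformly in the other parameters,
\begin{gather}
(SNR)_J^{-2}=\sigma_\mu^2\Big[\mathcal V(\delta/l_\mu)+
\mathcal D(\omega l_\mu)(\omega l_\mu)^2\log\omega L\Big]+o(s^2),\label{SNRJ}\\
(SNR)_I=(1+o(1))\,\frac{\pi^{3/2}|\lambda|\,\omega\delta^2}
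{\sigma_\mu l_\mu\sqrt{(2\hat R(0)+\hat R(2\omega l_\mu))\log\omega L}}.\label{SNRI}
\end{gather}
\textup{(iii)} We have $\mathcal V(0^+)=(2\lambda-1)^2+\beta^2/2$, and
$t^2\mathcal V(t)\to\hat R(0)(\gamma^2+\beta^2/2+\lambda^2/3)/\pi$ as $t\to\infty$.
Unless $\sigma_r=3$ and $\beta=0$, the leading term in \textup{(\ref{SNRJ})} is
comparable to $s^2$. In that case \textup{(\ref{intro})} holds and the bound in
\textup{(i)} is sharp.
\end{thm}

The formula for $(SNR)_I$ in \cite{AGM} has
$\omega\,\mathrm{diam}\,\Omega_\mu$ where (\ref{SNRI}) has a logarithm. There,
the square of the angular average is evaluated with the same direction in both
factors. Keeping the two directions independent gives the better result
(\ref{SNRI}).

Both propagation terms come from one computation.

\begin{lemma}\label{logvar}
Let $K=\eta(r)r^{-1}\sum_jk_j(\vartheta)e^{ijr}$ be a finite sum over integers
$j$, with smooth $k_j$. Let $\eta$ be a cutoff with bounded derivative,
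supported in $[1,L/A]$ and equal to $1$ on $[2,L/2A]$. If
$B_{L/A}\subset\Omega_\mu$, then as $L\to\infty$, uniformly in $l$,
\[
\Var\int K\mu=\sigma^2l^2\Lambda\Big(\sum_j\hat R(|j|l)\int_0^{2\pi}|k_j|^2d\vartheta+o(1)\Big).
\]
\end{lemma}

\begin{proof}
The variance is $\sigma^2l^2\int R(z)\mathcal A(lz)\,dz$, where
$\mathcal A(z)=\int K(y)\overline{K(y-z)}\,dy=O(\Lambda)$. For bounded $z$ we have
$|y-z|=r-\hat y\cdot z+O(1/r)$, with $\hat y=y/r$. The terms with different $j$
oscillate in $r$, so
$\mathcal A(z)=\Lambda\sum_j\int|k_j|^2e^{ij\hat y\cdot z}d\vartheta+O(1)$.
We conclude by dominated convergence, since $R$ is radial and integrable.
\end{proof}

By (\ref{poinc}), changing a kernel $K$ by a function of bounded $L^2$ norm,
written $O_{L^2}(1)$, changes $\int K\mu$ by $O(\sigma l)$ in $L^2(\mathbb P)$.
Such errors are negligible in part (ii).

\subsection{Standard backpropagation}

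\subsubsection{Expectation}
By the resolvent identity,
$\jb{f_j,c\cR f_j}-\jb{f_j,\mu\cR^\circ f_j}=\int b\,\cR^\circ f_j\cdot\cR f_j$,
where $\cR^\circ$ corresponds to $\sigma_r=1$. We use (\ref{repro}) with $g=f_j$.
The difference $f_j(x)-\phi(x)$ is the $\jmath$-free part of $X(S_x,f_j)$, so it
is $O(\varepsilon\jb x^{1/2})$ in $L^p(\mathbb P)$ by Proposition \ref{far}.
Proposition \ref{near} and Lemma \ref{local} then give
$\cR f_j=\gamma f_j(0)+O_\delta(\varepsilon)$ and
$\cR^\circ f_j=f_j(0)+O_\delta(\varepsilon)$, in $L^p(\mathbb P)$. As
$f_j(0)=-\mathbf e_j/2$,
\[
\E[I(0)-I^\circ(0)]=-\tfrac12\pi^2\lambda\delta^2(1+O(\varepsilon)).
\]

\subsubsection{Variance}
By (\ref{Irep}) and Proposition \ref{far}, $I(0)-\E I(0)$ equals
$-\frac\pi2\int\mu\sum_j|f_j|^2$ up to $O(\varepsilon\sigma l)$ in
$L^2(\mathbb P)$. Since $\sum_j|f_j|^2=(1+\sin2r)/(\pi r)+O(r^{-2})$,
Lemma \ref{logvar} gives
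\[
\Var I(0)=\tfrac\pi4\sigma^2l^2\Lambda\big(2\hat R(0)+\hat R(2l)+o(1)\big).
\]
This proves (\ref{SNRI}).

\subsection{Second-harmonic backpropagation}

\subsubsection{Expectation and linearization}
Let $\phi_\theta=(1-\Gl_1c\cR_1)e_\theta^0$ and $\Phi=(1-\Gl_2c\cR_2)H^0$, and put
$W(x_1,x_2)=\int\phi_\theta(x_1)\phi_\theta(x_2)^\top d\theta$. By (\ref{repro}),
\[
\mathcal J=\int q_1(\mathbf x):W(x_1,x_2)\,\Phi(x_3)\,d\mathbf x .
\]
We have $\Phi(x)=H^0(x)-X(S_x,H^0)$ with $k=2$. As an operator,
$W=(1-\Gl_1c\cR_1)W^0(1-c\cR_1\Gl_1)$, which is the coefficient of $\jmath$ in
$S-Sc\cR_SS$. Hence $W(x_1,x_2)$ is the coefficient of $\jmath$ in
$S(x_1,x_2)-X(S_{x_1},S_{x_2})$ with $k=1$.

Let $Q$ be any of the three factors $q_1,W,\Phi$. Propositions \ref{far} and
\ref{near} and the bounds (\ref{Sbounds}) provide a bounded deterministic term
$Q^0$, namely $q_0$, $W^0$ or $H^0$, and a term $Q^1$ linear in $\mu$, such that
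\[
|\E Q-Q^0|\le C\varepsilon,\qquad\Lp{Q^1}\le Cs,\qquad
\Lp{Q-\E Q-Q^1}\le C\varepsilon s.
\]
These bounds carry the weight $\Xi$ for $q_1$, and a weight $\jb{x_i}^{1/2}$ in
each variable for $W$ and $\Phi$. The product of the weights is integrable. Write
each factor as $\E Q+(Q-\E Q)$ and expand. Terms with two or more centered
factors are $O(s^2)$ in $L^2(\mathbb P)$, and $s\le C\varepsilon$. Therefore
\begin{equation}\label{lin}
\E\mathcal J=\mathcal J^0+O(\varepsilon),\qquad
\|\mathcal J-\E\mathcal J-\mathcal J^1\|_{L^2(\mathbb P)}\le C\varepsilon s,\qquad
\|\mathcal J^1\|_{L^2(\mathbb P)}\le Cs,
\end{equation}
where $\mathcal J^0=\int q_0:W^0H^0$ and
\[
\mathcal J^1=\int\dot q:W^0H^0\,d\mathbf x+\int q_0:(W^1H^0+W^0\Phi^1)\,d\mathbf x .
\]
By Lemma \ref{local},
\begin{equation}\label{q0}
q_0=\gamma^2\varphi(x_1)\varphi(x_2)\varphi(x_3)\,\chi+O(\delta\,\Xi).
\end{equation}
Since $W^0(0,0)=-\pi I_2$, we get $\mathcal J^0=\mathcal J_*+O(\delta)$ with
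$\mathcal J_*=-\pi\gamma^2\tr\chi$. This proves part (i).

\subsubsection{Variance}
We write the two terms of $\mathcal J^1$ as $\mathcal J_*\int K_{\rm loc}\mu$ and
$\mathcal J_*\int K_{\rm far}\mu$.

\paragraph{The localized term.}
The first term is the derivative at $t=0$ of (\ref{Jrep}), with $e_\theta$ and
$H$ replaced by $T_{1,t}e_\theta^0$ and $T_{2,t}H^0$. Differentiating the
last factor contributes $O_{L^2}(1)$ to the kernel, because the kernel of
$\Gs_2$ is in $L^2$ and $T_{2,0}H^0$ is bounded. The other two factors contribute
\[
-2\int(\Gs T_0^\top\varrho_\theta)\cdot T_0e_\theta^0\,d\theta,\qquad
\varrho_\theta=|B_\delta|^{-1}\one_{B_\delta}(T_{2,0}H^0)\,\chi T_0e_\theta^0 .
\]
Let $N=\mathcal P(|B_\delta|^{-1}\one_{B_\delta}I_2)$. This matrix equals
$I_2/(2\pi\delta^2)$ in $B_\delta$ and $(I_2-2\hat y\hat y^\top)/(2\pi r^2)$
outside. By Lemma \ref{local},
$T_0^\top\varrho_\theta=|B_\delta|^{-1}\one_{B_\delta}(i\gamma^2\chi\theta+O_\delta(\delta))$.
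Since $\Gs-\mathcal P$ has its kernel in $L^2\cap L^4$, we get
\[
\Gs T_0^\top\varrho_\theta=i\gamma^2N\chi\theta+r_\theta,\qquad
T_0e_\theta^0=e_\theta^0-2\pi i\lambda\delta^2N\theta+r_\theta',
\]
with $\|r_\theta\|_2\le C$, $\|r_\theta\|_4\le C\delta^{-1/2}$ and
$\|r'_\theta\|_4\le C\delta^{3/2}$. As $\|N\|_4\le C\delta^{-3/2}$ and
$\delta^2N$ is bounded, the remainders contribute $O_{L^2}(1)$. So does the
replacement of $e^0_\theta$ by $i\theta$, because
$\int\theta\theta^\top(e^{i\theta\cdot y}-1)\,d\theta=O(\min(1,r^2))$. Hence
\[
K_{\rm loc}=-\frac{2\tr\big(\chi N(I_2-2\pi\lambda\delta^2N)\big)}{\tr\chi}+O_{L^2}(1)
=\delta^{-2}\mathsf k(\cdot/\delta)+O_{L^2}(1).
\]
Against the stationary field $\sigma F(Z(\cdot/l))$, the main part has variance
$\sigma^2\mathcal V(\delta/l)$. Its restriction to $r>1$ is $O_{L^2}(1)$.

\paragraph{The propagation term.}
We have $W^1(x_1,x_2)=-\int\mu(y)[\Gl_1(x_1-y)W^0(y,x_2)+W^0(x_1,y)\Gl_1(y-x_2)]\,dy$
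and $\Phi^1(x)=-\int\nu(y)\Gl_2(x-y)H^0(y)\,dy$. These kernels have $L^2$ norm
$O(\sqrt\Lambda)$, so the error in (\ref{q0}) contributes $O_{L^2}(1)$. The main
part of (\ref{q0}) evaluates them at $\mathbf x=0$. Thus
\[
K_{\rm far}=\frac4{\tr\chi}\tr\big(\chi\,\Gl_1\nabla\nabla J_0(r)\big)-\Gl_2J_0(2r)+O_{L^2}(1).
\]
For large $r$, up to $O(r^{-3/2})$, we have $\Gl_1=\hat y\hat y^\top G_1$,
$\Gl_2=4G_2$ and $\nabla\nabla J_0=-\hat y\hat y^\top J_0$. Also
$4G_kJ_0(kr)=(i+e^{2ikr})/(\pi kr)+O(r^{-2})$. With
$a(\vartheta)=(1+\beta\cos2\vartheta)/2$, this gives
\[
K_{\rm far}=-\frac{\eta(r)}{\pi r}\Big[i\big(a+\tfrac12\big)+ae^{2ir}+\tfrac12e^{4ir}\Big]+O_{L^2}(1).
\]
By Lemma \ref{logvar}, the main part has variance
$\sigma^2l^2\Lambda(\mathcal D(l)+o(1))$.

\paragraph{The cross term.}
The angular part of $\mathsf k$ has mean zero on circles, and its radial part is
integrable. Hence
$|\int_{B_1}\delta^{-2}\mathsf k(y/\delta)g(y)\,dy|\le C\|g\|_{C^1}$. Take for $g$
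the convolution of $R(\cdot/l)$ with the main part of $\overline{K_{\rm far}}$,
whose $C^1$ norm is $O(l^2)$. The covariance of the two terms is then
$O(\sigma^2l^2)=o(s^2)$. Together with (\ref{lin}), this proves (\ref{SNRJ}).

\subsubsection{Signal-to-noise ratio}
It remains to prove (iii). The function $\hat{\mathsf k}$ is bounded, and as
$\xi\to0$ it equals $2\lambda-1-\beta\cos(2\arg\xi)+o(1)$. This gives
$\mathcal V(0^+)$, which vanishes only if $\sigma_r=3$ and $\beta=0$. The limit at
infinity is $\hat R(0)\|\mathsf k\|_2^2$, by Plancherel's theorem. Since
$\hat{\mathsf k}$ is real analytic away from $0$ and not identically zero,
$\mathcal V$ is positive and continuous on $(0,\infty)$. Finally
$2\hat R(0)/\pi\le\mathcal D\le C$. The proof of Theorem \ref{main} is complete.
\qed

\subsection{The range of validity}

The power of $\omega L$ in (\ref{eps}) cannot be lowered in part (i) of the theorem.

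\begin{proposition}\label{sharp}
Let $\Omega_\mu=B(z_r,L)$ and $\sigma_\mu^2\omega L=t$, where $t>0$ is a small
constant. Then
\[
\lim_{\omega L\to\infty}\ \limsup_{\delta\to0}\ \limsup_{l_\mu\to0}\
\big|\E J(z_r)/J_*-e^{it/2}\big|=0.
\]
\end{proposition}

\begin{proof}
Fix $L$ and a small $\delta$. By Theorem \ref{resolvent}(a) and Lemma
\ref{local}, $e_\theta$ is bounded in $L^4(B_L)$, and $H$ is bounded and
equicontinuous, uniformly in $l$ and in the realization. The field $Z$ is
ergodic, since its covariance is integrable. By the homogenization theorem
\cite[Chapter 7]{JKO}, $a_r+\mu$ almost surely $H$-converges as $l\to0$ to a
deterministic coefficient $a^*$, which is scalar by isotropy. The
small-contrast expansion \cite[Chapter 14]{Mi} gives
$a^*=a_0=1-\sigma^2/2+O(\sigma^3)$ in $B_L\setminus B_\delta$, and
$a^*=\sigma_r+O(\sigma^2)$ in $B_\delta$.

The gradients and the energy densities converge weakly to those of the
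homogenized solution $U_\theta^*$. As both coefficients equal
$\sigma_r+O(\sigma)$ on $B_\delta$, it follows that
\[
\limsup_{l\to0}\|\nabla U_\theta-\nabla U_\theta^*\|_{L^2(B_\delta)}^2
\le C\sigma\|\nabla U_\theta^*\|^2_{L^2(B_\delta)}.
\]
Since $\mu\rightharpoonup0$, the function $H$ converges on $B_\delta$ to its value
for $\mu=0$, which is $1+O(\delta)$. The homogenized problem is radial. Put
$k_0=a_0^{-1/2}$. Separation of variables shows that, as $\delta\to0$,
$\nabla U_\theta^*$ tends in normalized $L^2(B_\delta)$ norm to
$(\gamma+O(\sigma^2))\,t_1i\theta$, where
\[
t_1=\frac{2i/(\pi L)}{J_1(k_0L)H_1^{(1)\prime}(L)-a_0k_0J_1'(k_0L)H_1^{(1)}(L)}
=e^{i(k_0-1)L}+O(\sigma^2+L^{-1}).
\]
As $L\to\infty$ we have $\sigma\to0$ and $(k_0-1)L\to t/4$. Hence
$t_1^2\to e^{it/2}$, and the claim follows from (\ref{Jrep}) and bounded
convergence.
\end{proof}

\section{Concluding remarks}

We have found the signal-to-noise ratios of both backpropagation images for
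the exact wave equations. The second-harmonic ratio stays bounded below as the
particle shrinks, even in a rough medium, and it decreases only logarithmically
with the size of the medium.

Some points remain open. The logarithms in (\ref{eps}) are probably not
necessary, but we have not removed them. Proposition \ref{sharp} concerns the
mean of the image, and we prove nothing about its variance beyond that range.
Finally, the proofs are two-dimensional, and they use that the reflector is a
disk and that $|\mu|\le C\sigma_\mu$.

\appendix
\section{Proof of Theorem \ref{resolvent}}\label{appA}

Write $Y_{k'}$ for the space $Y$ with $k$ replaced by $k'$. Let $\mathcal E$ be
the set of realizations of $Z$ on $B_L$ such that
\begin{equation}\label{good}
\Big|\int\nu\,g\cdot\bar h\Big|\le C\sigma\sqrt L\Lambda^2\|g\|_{Y_{k'}}\|h\|_{Y_{k'}}
\quad\text{for all }g,h\text{ and all }k'\in[1,3].
\end{equation}

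\begin{lemma}\label{nck}
$\mathbb P(\mathcal E^c)\le CL(C/\Lambda)^\Lambda$. In particular this probability
is at most $1/2$, and is $O(L^{-N})$ for every $N$.
\end{lemma}

\begin{proof}
The norms for two values of $k'$ at distance at most $1/L$ are comparable, so it
suffices to treat $O(L)$ values. If $g$ or $h$ has its spectrum outside $B_5$,
the constant $C\sigma\sqrt L$ works for every realization. It remains to bound
$M=\mathsf A\nu\mathsf A$, where $\mathsf A$ is the multiplier
$\rho_{k'}^{-1/2}\one_{B_5}$. Note that $\E M=0$.

We apply (\ref{pisier}) in the Schatten class $\mathcal S_q$, with $p=q=\Lambda$.
Given $Z$, the operator $\mathsf Am\dot\mu\mathsf A$ is a series $\sum g_iM_i$,
with independent standard Gaussians $g_i$ and self-adjoint $M_i$. The
noncommutative Khintchine inequality \cite[Section 9.8]{Pi2} bounds its
$L^q(\mathcal S_q)$ norm by $C\sqrt q\,\|(\sum M_i^2)^{1/2}\|_{\mathcal S_q}$. Now
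$\sum M_i^2=\mathsf A\mathcal K\mathsf A$, where the kernel of $\mathcal K$ is
supported in $B_L\times B_L$ and bounded by
$C\sigma^2|C_Z((x-y)/l)|\,|\mathsf A^2(x-y)|$. Since
$|\mathsf A^2(\cdot)|\le C\Lambda$, Schur's test gives
$\sum M_i^2\le C\sigma^2\Lambda\,\mathsf A\one_{B_L}\mathsf A$. The operator
$\mathsf A\one_{B_L}\mathsf A$ has norm at most $L$ and trace at most
$CL^2\Lambda$. Hence $(\E\|M\|^q)^{1/q}\le C\sigma\sqrt L\Lambda$, and Markov's
inequality concludes the proof.
\end{proof}

For $\zeta\in\R^2$ with $|\zeta|\le1$, put $k'=(k^2+|\zeta|^2)^{1/2}$. For
$2\le d\le5L$ define
\[
\|v\|_{\cX}^2=\int\big(\big||\xi|^2-k'^2\big|+1/d\big)|\hat v|^2,
\]
so that $\|v\|_{H^1}\le C\sqrt d\|v\|_\cX$. Let
$\mathcal L^b_\zeta=e^{\zeta\cdot x}(-\Delta-k^2+D^\top bD)e^{-\zeta\cdot x}$.

\begin{lemma}\label{carl}
Let $\delta\sqrt\Lambda$ be small. If $v\in H^1(\R^2)$ has $99\%$ of its squared
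$L^2$ norm in some disk of radius $d$, then
$\|v\|_\cX\le C\|\mathcal L^b_\zeta v\|_{\cX^*}$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\int||\xi|^2-k'^2||\hat v|^2$. Apply (\ref{trace}) to the part of $v$ in
the disk. For a small constant $c_1$, it shows that the annulus
$||\xi|-k'|\le c_1/d$ carries at most half of $\int|\hat v|^2$. Hence
$\mathcal A\asymp\|v\|_\cX^2$.

We pair $\mathcal L^b_\zeta v$ with $\bar v'$, where
$\widehat{v'}=\mathrm{sign}(|\xi|-k')\hat v$, and take the real part. The free
operator has symbol $|\xi|^2-k'^2+2i\zeta\cdot\xi$, so it contributes $\mathcal A$.
For the term containing $b$, split $v$ and $v'$ at a large frequency $M$. Their
low-frequency parts have $C^1$ norm at most $C_M\sqrt{\Lambda\mathcal A}$. Their common
high-frequency part $v_2$ satisfies $\|v_2\|_2^2\le CM^{-2}\mathcal A$ and
$\|\nabla v_2\|_2^2\le(1+CM^{-2})\mathcal A$. The contribution of $b$ is therefore at least
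\[
-\big((1-\sigma_r)_++CM^{-1}+C_M\delta\sqrt\Lambda\big)\mathcal A.
\]
As $(1-\sigma_r)_+<1$, the lemma follows by fixing $M$ large.
\end{proof}

Let $\tau_0=1/40$. In the next two steps we prove, for certain $\tau\le\tau_0$, that
\begin{equation}\label{ucp}
\|u\|_{H^1}\le CLe^{20\tau L}\|\mathcal Lu\|_{H^{-1}}
\quad\text{for all }u\in H^1\text{ supported in }B_{5L}.
\end{equation}
It is enough to find, for each $u\ne0$, one $\zeta\in[0,\tau]^2$ such that
$v=e^{\zeta\cdot x}u$ satisfies
\begin{equation}\label{goal}
\|v\|_\cX\le C\|e^{\zeta\cdot x}\mathcal Lu\|_{\cX^*}.
\end{equation}

\paragraph{Step 1: (\ref{ucp}) holds with $\tau=\tau_0$ for every realization.}
Let $\Psi(\zeta)=\log\int e^{2\zeta\cdot x}|u|^2$. Then $|\nabla\Psi|\le10L$, and
$\Delta\Psi$ is four times the spatial variance of the probability density
$|v|^2/\|v\|_2^2$. By the divergence theorem, this variance is at most $CL$ for some
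$\zeta\in[0,\tau_0]^2$. By Chebyshev's inequality, Lemma \ref{carl} applies with
$d=C\sqrt L$. The term containing $\nu$ has norm at most $C\sigma d$ from $\cX$ to
$\cX^*$, and is absorbed.

\paragraph{Step 2: perturbations of good realizations.}
Suppose that $\nu=\nu'+h$, where $\nu'$ satisfies (\ref{good}) and
$|h|\le C\sigma\one_{B_L}$. We claim that (\ref{ucp}) holds whenever
$C\Lambda^3\|h\|_2^2\le\tau\le\tau_0$, with $C$ large.

Take $d=5L$ and $E=e^{\zeta\cdot x}Du$, so that $\|E\|_{Y_{k'}}\le C\|v\|_\cX$. The
term containing $\nu'$ is absorbed by (\ref{good}). So is the term
$h(1-\Pi)E$, whose $Y_{k'}^*$ norm is at most $C\sigma\sqrt L\|v\|_\cX$. Hence
\begin{equation}\label{red}
\|v\|_\cX\le C\|e^{\zeta\cdot x}\mathcal Lu\|_{\cX^*}+C\|h\Pi E\|_{Y_{k'}^*}.
\end{equation}
For $n\in\mathbb Z^2$, let $a_n$ be the integral of $|Du|^2$ over the unit square
centered at $n$. Let $A(\zeta)=\max_na_ne^{2\zeta\cdot n}$, attained at $n(\zeta)$,
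and put $\pi_n(\zeta)=a_ne^{2\zeta\cdot n}/A(\zeta)$. Splitting $E$ into $\Pi E$ and
$(1-\Pi)E$ gives $A(\zeta)\le C\Lambda\|v\|_\cX^2$. Since $\Pi$ has a Schwartz
kernel, $|\Pi E(x)|^2\le CA(\zeta)\sum_n\jb{x-n}^{-4}\pi_n$. Applying (\ref{trace})
to dyadic rings around $n(\zeta)$, we find
\begin{equation}\label{wolff}
\|h\Pi E\|_{Y_{k'}^*}^2\le C\Lambda^2\int\jb{x-n(\zeta)}|h\Pi E|^2
\le C\Lambda^3\|v\|_\cX^2\sum_nh_n\jb{n-n(\zeta)}\pi_n(\zeta),
\end{equation}
where $h_n=\int h^2\jb{x-n}^{-3}dx$ and $\sum h_n\le C\|h\|_2^2$.

Each $\pi_n$ is log-concave and at most $1$. Its total variation along any line is
thus at most $2$. Moreover $\nabla\pi_n=2(n-n(\zeta))\pi_n$ almost everywhere.
The average of $\jb{n-n(\zeta)}\pi_n(\zeta)$ over $[0,\tau]^2$ is therefore at most
$C/\tau$. So for some $\zeta$ the last sum in (\ref{wolff}) is at most
$C\|h\|_2^2/\tau$. For this $\zeta$ the last term of (\ref{red}) is absorbed, and
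(\ref{goal}) follows.

\paragraph{Step 3: outgoing solutions.}
We show that (\ref{ucp}) implies $\mathcal N\le CL^4e^{40\tau L}$. Let $u$ be
outgoing with $\mathcal Lu=D^\top f$, and put $\mathcal U=\|u\|_{H^1(B_L)}$. For $r>L$,
Graf's formula gives $u=\sum\alpha_nH^{(1)}_n(kr)e^{in\vartheta}$, with
\[
\alpha_n=\tfrac i4\jb{f-cDu,\,D(J_n(kr)e^{-in\vartheta})}.
\]
Since $c$ is real, conservation of flux gives
$\sum|\alpha_n|^2\le C\|f\|_2\,\mathcal U$. For $n\ge0$ and $t\ge1$ we use the standard bounds
$|J_n(s)|\le(s/2)^n/n!$ and
\[
|H^{(1)}_n(t)|\le1+\int_0^\infty e^{ns-t\sinh s}ds\le C\max\{1,(n/t)^n\}.
\]
Let $4L\le r\le5L$. For $|n|\le3kL$ the Hankel functions are bounded. For
$|n|>3kL$ the $n$th term of the series is at most $C|n|2^{-|n|}(\|f\|_2+\mathcal U)$.
Hence
\[
\|u\|_{L^2(B_{5L}\setminus B_{4L})}\le CL(\|f\|_2\,\mathcal U)^{1/2}+Ce^{-L}(\|f\|_2+\mathcal U).
\]
Apply (\ref{ucp}) to $\eta u$, where $\eta$ is a cutoff equal to $1$ on $B_{4L}$. The
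$H^{-1}$ norm of $[\Delta,\eta]u$ is bounded by a constant times the left side above, so
\[
\mathcal U\le CLe^{20\tau L}\Big(\|f\|_2+L(\|f\|_2\,\mathcal U)^{1/2}+e^{-L}\mathcal U\Big).
\]
Since $20\tau\le1/2$, the claim follows. In particular solutions are unique. They
exist by the Fredholm alternative, because $1+\Gs c$ is invertible and $\Gl c$ is
compact on $L^2(B_L)$. With Step 1 this proves (a).

\paragraph{Step 4: isoperimetry.}
The Cameron--Martin unit ball of $Z(\cdot/l)$ is contained in a ball of radius $Cl$
in $L^2(B_L)$, and $\mathbb P(\mathcal E)\ge1/2$. By the Gaussian isoperimetric
inequality \cite{Bor}, with probability at least $1-e^{-t^2/2}$ the field
$Z(\cdot/l)$ lies within $L^2$ distance $Clt$ of $\mathcal E$. As $F$ is bounded and
Lipschitz, Step 2 then applies with $\|h\|_2\le C\sigma t$. Put
$\tau=C\Lambda^3\sigma^2t^2$. We get $\mathcal N\le CL^4e^{40\tau L}$, from Step 2 if
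$\tau\le\tau_0$ and from Step 1 otherwise. This proves (b). \qed

\section{Proof of Proposition \ref{far}}\label{appB}

All norms are taken on $B_L$. Let $\Theta=1$ on $\mathcal E$, and
$\Theta=L^2(1+\mathcal N)^2$ otherwise. By Theorem \ref{resolvent} and Lemma
\ref{nck}, for any fixed $p$ and $N$ and for small $\varepsilon$,
\begin{equation}\label{theta}
\Lp{\Theta\one_{\mathcal E^c}}\le CL^{-N}.
\end{equation}
For $\|g\|_*\le1$ we write
\[
e=\cR_Sg,\qquad\varrho=ce,\qquad\psi=S\varrho,\qquad\phi=g-\psi,\qquad r=-\Gs\varrho.
\]
Then $e=\phi+r$ and $\varrho=T^\top c\phi$.

\paragraph{Step 1: pathwise bounds.}
We claim that
\begin{equation}\label{path}
\|\varrho\|_{Y^*}\le C\Theta\kappa\Lambda^2,\qquad
\|\phi\|_Y+\|\phi\|_\infty\le C\Theta,\qquad\|r\|_4\le C\Theta\kappa.
\end{equation}
Let $\mathfrak n=\|\phi\|_Y+\|\phi\|_\infty$. By (\ref{Sbounds}),
$\mathfrak n\le1+C\sqrt\Lambda\|\varrho\|_{Y^*}$. By Lemma \ref{local},
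\[
\|\varrho\|_2+\|\varrho\|_4\le C(\|c\phi\|_2+\|c\phi\|_4)\le C\kappa\mathfrak n.
\]
So it suffices to prove the first bound in (\ref{path}). Write
$\varrho=\nu\phi+\nu r+be$. On $\mathcal E$, by (\ref{good}) and (\ref{trace}), these
terms have $Y^*$ norms at most $C\kappa\Lambda^2\mathfrak n$,
$C\sigma\sqrt L\|\varrho\|_2$ and $C\sqrt\Lambda(\delta\mathfrak n+\|\varrho\|_2)$.
Thus $\|\varrho\|_{Y^*}\le C\kappa\Lambda^2\mathfrak n$, and we conclude since
$\kappa\Lambda^{5/2}$ is small. Off $\mathcal E$ we use $\varrho=\cR_S^\top cg$,
together with $\|cg\|_2\le C\kappa$ and $\|\cR_S\|\le CL(1+\mathcal N)^2$.

\paragraph{Step 2: an $L^4$ bound.}
We claim that
\begin{equation}\label{L4}
\Lp{\|e-g\|_4}\le C\kappa\sqrt\Lambda.
\end{equation}
Let $\mathcal Q=1+\Lp{\|e\|_4}$. By (\ref{path}), $\|e\|_4\le C\sqrt L\Theta$. Hence
$\mathcal Q$ is finite and, by (\ref{theta}), $\Lp{\Theta\|e\|_4}\le C\mathcal Q$.
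Since $e-g=r-\psi$, we have to bound $\psi$.

For $x\in B_L$ we have $\psi(x)=X(S_x,g)$. Applying Step 1 to $S_x$ gives
\[
\partial_y\psi(x)=m\,(\phi_x+r_x)(y)\cdot e(y),
\]
with $\|\phi_x\|_2\le C\Theta\sqrt{L\Lambda}$, $\|\phi_x\|_\infty\le C\Theta\sqrt\Lambda$
and $\|r_x\|_4\le C\Theta$. The kernel $\phi_x(y)=S(y,x)-X(S_y,S_x)$ is symmetric.
By Schur's test, $|\phi_x(y)|^2$ is thus the kernel of an operator of norm at most
$C\Theta^2L\Lambda$ on $L^2$. We apply this operator to $|e|^2$, and treat $r_x$ by
H\"older's inequality. This gives
$\|\partial_y\psi(x)\|_{L^4_xL^2_y}\le C\Theta\sqrt{L\Lambda}\|e\|_4$, and by
(\ref{poinc})
\[
\Lp{\|\psi-\E\psi\|_4}\le C\kappa\sqrt\Lambda\,\mathcal Q.
\]

For the mean, write $\varrho=\nu\phi+\varrho_2+\varrho_3$, with
\[
\varrho_2=-\nu\Gs T^\top\nu\phi,\qquad\varrho_3=T^\top b\phi-b\Gs T^\top\nu\phi .
\]
Lemma \ref{local} gives $\|\varrho_2\|_4\le C\sigma^2\|\phi\|_4$. It also gives
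$\|\varrho_3\|_1\le C\delta\Theta$, using the space $L^2(\jb y^4dy)$ for the first term
and $\|\nu\phi\|_2\le C\Theta$ for the second. Next, $\E[\nu\phi]=-\E[\nu\psi]$.
Let $\mathsf c=|C_Z(\cdot/l)|$, which is bounded and integrable uniformly in $l$. By
(\ref{cov}) and H\"older's inequality,
\[
|\E[\nu\psi]|\le C\sigma^2\,\E\Big[\Theta\sqrt\Lambda\;\mathsf c*|e|
+\Theta\big(\mathsf c^{4/3}*|e|^{4/3}\big)^{3/4}\Big].
\]
By Young's inequality, $\|\E[\nu\psi]\|_4\le C\sigma^2\sqrt\Lambda\,\mathcal Q$.
Now (\ref{Sbounds}) gives
\[
\|\E\psi\|_4=\|S\,\E\varrho\|_4\le
C\big(\sigma^2L\Lambda^{3/4}+\delta\Lambda^{1/4}\big)\mathcal Q\le C\kappa\mathcal Q.
\]
Altogether $\Lp{\|e-g\|_4}\le C\kappa\sqrt\Lambda\,\mathcal Q$. Hence
$\mathcal Q\le C$, and (\ref{L4}) follows.

\paragraph{Step 3: conclusion.}
The first bound of the proposition follows from
$|X(f,g)|\le\|f\|_Y\|\varrho\|_{Y^*}$. The derivative of
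$X(f,g)-\int\nu f\cdot g$ has kernel $m(\cR_Sf\cdot\cR_Sg-f\cdot g)$. Its $L^2$ norm
is $O(\kappa\sqrt\Lambda)$ in $L^p(\mathbb P)$, by (\ref{L4}) with exponent $2p$.
The second bound now follows from (\ref{poinc}). \qed

\section{Proof of Proposition \ref{near}}\label{appC}

Let $|t|\le c_0/\sigma$, with $c_0$ small, and let $p\ge6$. Put
$T^\circ_t=(1+t\Gs\nu)^{-1}$.

\paragraph{Step 1: a pointwise moment bound.}
We claim that for almost every $y\in B_1$
\begin{equation}\label{annealed}
\Lp{T_t^\circ\varphi_x(y)}\le C\jb x^{-5}.
\end{equation}
For $k=2$ the kernel of $\Gs$ is integrable against every polynomial weight, and the
Neumann series gives this bound pathwise.

Let $k=1$ and $\mu'=t\mu$, and consider the $n$th term of the Neumann series. Write
$\Gs=\Gamma'+\Gamma''$, where the kernel of $\Gamma'$ is that of $\Gs$ multiplied by
$\eta(n\,\cdot)$. Here $\eta\in C_c^\infty(B_1)$ equals $1$ near $0$. The symbol of
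$\Gamma'$ is an average of translates of that of $\Gs$, so $\Gamma'$ is bounded on
$L^p$ uniformly in $n$. The kernel of $\Gamma''$ and its first three derivatives are
$O(n^5\jb y^{-10})$. By telescoping,
\[
(\Gs\mu')^n\varphi_x=\sum_{j=0}^n(\Gamma'\mu')^jg_j,\qquad g_n=\varphi_x,\qquad
g_j=\Gamma''\mu'(\Gs\mu')^{n-j-1}\varphi_x\quad(j<n).
\]
The weighted bounds of Lemma \ref{local} give
$\|g_j\|_{C^3(B_3)}\le Cn^5(Cc_0)^{n-j}\jb x^{-5}$ for every realization. Thus on
$B_2$ the function $g_j$ is a Fourier series in $e^{i\xi\cdot y}$, $\xi\in\mathbb Z^2$.
Its coefficients obey the same deterministic bound, with an extra factor
$\jb\xi^{-3}$.

For $y\in B_1$, the value $(\Gamma'\mu')^jg_j(y)$ involves $\mu'$ and $g_j$ only on
$B_2\subset\Omega_\mu$. We may therefore replace $\mu'$ by the stationary field
$\tilde\mu=t\sigma F(Z(\cdot/l))$. For a constant unit vector $\mathbf e$, the random function
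$|(\Gamma'\tilde\mu)^j(e^{i\xi\cdot y}\mathbf e)|$ is stationary. Its $L^p(B_1)$ norm is at
most $C(Cc_0)^j$ for every realization. By stationarity, the same bound holds for its
$L^p(\mathbb P)$ norm at almost every point. Summing over $\xi$, $j$ and $n$
proves (\ref{annealed}).

\paragraph{Step 2: the reflector.}
We use (\ref{annealed}) and Minkowski's inequality in $B_1$, and Lemma \ref{local}
outside. This gives $\Lp{[T_t^\circ\varphi_x]}\le C\jb x^{-5}$. Moreover
$T_t=T_t^\circ-T_t\Gs bT_t^\circ$, and $w\ge\delta$ gives
$\|w^{-1}T_t\Gs bg\|_6\le C\delta^{-1}\|g\|_{L^6(B_\delta)}\le C\|w^{-1}g\|_6$. Hence
\begin{equation}\label{bracket}
\Lp{[T_t\varphi_x]}\le C\jb x^{-5},\qquad\Lp{q_t}\le C\Xi.
\end{equation}

\paragraph{Step 3: fluctuations.}
Let $g_1,g_2,g_3$ be the three functions $T_{k,t}\varphi_{x_i}$ appearing in $q_t$.
The kernel $\partial q_t$ is a sum of terms
$-tm\,(T_t\Gs\varrho)\cdot g_1$, with the indices permuted, where
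$|\varrho|\le C|B_\delta|^{-1}\one_{B_\delta}|g_2||g_3|$. We have
$\|w\varrho\|_3\le C\delta^{-1/3}[g_2][g_3]$. By Lemma \ref{local},
\[
\|(T_t\Gs\varrho)\cdot g_1\|_2\le\|wT_t\Gs\varrho\|_3\,\|w^{-1}g_1\|_6
\le C\delta^{-1}[g_1][g_2][g_3].
\]
Since $|t|\sigma\le c_0$, (\ref{poinc}) and (\ref{bracket}) give
\begin{equation}\label{qfl}
\Lp{q_t-\E q_t}\le C\min(1,l/\delta)\,\Xi.
\end{equation}
The functions $T_t\varphi_x$, $q_t$ and $q_t-\E q_t$ are holomorphic in the disk
$|t|<c_0/\sigma$. The last one vanishes at $t=0$, with derivative $\dot q$. All the
claims follow from (\ref{bracket}), (\ref{qfl}) and Cauchy's estimates. \qed

\end{document}
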